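\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{\bf Conjugate Reciprocal Polynomials in Several Variables with no Zeros in the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petersen and Sinclair showed that the monic conjugate reciprocal polynomials of degree $N$ with all roots on the unit circle form a topological ball, with dihedral isometry group and with the volume of a ball of radius $2$. We treat the same questions in $n$ variables, that is, for Lee--Yang polynomials of any multidegree. We prove that the volume is that of a ball of radius $(2+o(1))/\sqrt{n\log n}$, uniformly in the degrees, and we find two further terms of the expansion. We also determine all affine symmetries, and construct a volume-preserving homeomorphism onto the ball that commutes with them.
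\end{abstract}

\section{Introduction}

Fix a vector $d=(d_1,\dots,d_n)$ of positive integers, and put $|d|=\sum d_j$ and $D=\prod(d_j+1)$. Let $\mathcal P$ be the complex vector space of polynomials
\[
p(z)=\sum_{0\le\alpha\le d}c_\alpha z^\alpha,\qquad z=(z_1,\dots,z_n).
\]
We call $p$ \emph{conjugate reciprocal} if $c_{d-\alpha}=\overline{c_\alpha}$ for all $\alpha$. These polynomials form a real vector space $V$ of dimension $D$, to which we give the Euclidean norm $\|p\|^2=\sum|c_\alpha|^2$. The subspace $V_0$ on which $c_0=c_d=0$ has dimension $D-2$. Writing $\Delta$ for the open unit disc and $\T$ for its boundary, we define
\[
W_d=\{w\in V_0:\ 1+z^d+w(z)\ \text{has no zero in }\Delta^n\}.
\]
We pass freely between $w\in W_d$ and the polynomial $p=1+z^d+w$. Up to a scalar factor and a rotation of the variables, these are exactly the \emph{Lee--Yang polynomials} of multidegree $d$. Let $\rho(d)$ be the radius of the ball in $V_0$ that has the same volume as $W_d$.

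For $n=1$ and $d=N$ we recover, with the same metric, the set $W_N$ of Petersen and Sinclair \cite{PS}. They proved that $W_N$ is homeomorphic to a closed ball, that its isometry group is dihedral of order $2N$, and that $\rho(N)=2$.

When $|d|\le2$ the set $W_d$ is a point, a segment or a disc, so we assume throughout that $|d|\ge3$.

\subsection{Statement of Results}

Let $T_d=\{\zeta\in\T^n:\zeta^d=1\}$, and let $S_d$ be the group of permutations of the variables that preserve $d$. The substitutions $z_j\mapsto\zeta_jz_j$ with $\zeta\in T_d$, the permutations in $S_d$, and conjugation of the coefficients generate a group $G_d$ of orthogonal maps of $V_0$. This group preserves $W_d$.

\begin{thm}\label{thm:top}
There is a homeomorphism from $W_d$ onto the closed ball of radius $\rho(d)$ about $0$ in $V_0$ which preserves Lebesgue measure and commutes with $G_d$.
\end{thm}

\begin{thm}\label{thm:geo}
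Every affine map of $V_0$ that carries $W_d$ onto itself lies in $G_d$. In particular, the isometry group of $W_d$ is $G_d\cong T_d\rtimes(S_d\times\Z/2\Z)$.
\end{thm}

Both statements strengthen those of \cite{PS} already for $n=1$. Our main result concerns the volume.

\begin{thm}\label{thm:vol}
As $n\to\infty$, uniformly in $d_1,\dots,d_n$,
\begin{equation}\label{eq:main}
\frac4{\rho(d)^2}=n\log n+n\log\log n+\sum_{j=1}^n\log\frac{\pi\,d_j(d_j+2)}{6\,(d_j+1)^2}+o(n).
\end{equation}
In particular $\rho(d)\sim2/\sqrt{n\log n}$. Moreover, there are absolute constants $c,C>0$ such that, for all $n$ and all $d$,
\begin{equation}\label{eq:all}
\frac c{\sqrt{n\log 2n}}\le\rho(d)\le\frac C{\sqrt{n\log 2n}}.
\end{equation}
\end{thm}

In one variable the radius does not depend on the degree. By (\ref{eq:main}) this remains true of the first two terms of the expansion, and fails for the third. We do not obtain a closed formula for $\rho(d)$ in general, and for fixed $n\ge2$ the theorem determines it only up to constant factors.

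Section \ref{sec:prelim} reduces membership of $W_d$ to a condition in one variable. The three theorems are then proved in Sections \ref{sec:top}, \ref{sec:geo} and \ref{sec:vol}.

\subsection{Motivation}

Lee--Yang polynomials first arose as partition functions of ferromagnets, and Ruelle \cite{Ru} studied them as a class. Kurasov and Sarnak \cite{KS} used them to construct Fourier quasicrystals. Alon and Vinzant \cite{AV} showed that those with no singular zero on $\T^n$ form a dense open subset of the class. We know of no earlier determination of the order of magnitude of its volume.

Galashin, Karp and Lam \cite{GKL} used contractive flows to prove that certain spaces are balls. Br\"and\'en \cite{Br}, and recently Dong and Shi \cite{DS}, proved such results for spaces of homogeneous stable and Lorentzian polynomials. The topological part of Theorem \ref{thm:top} follows this method, using the backward heat flow studied by de Bruijn \cite{dB}. Control of the volume comes from an argument of Moser \cite{Mo}.

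In \cite{PS} the volume is found by integrating over the roots, which is not possible in several variables. We show instead that the non-convex set $W_d$ has nearly the same volume radius as the convex set $\{w\in V_0:|w|\le2\text{ on }\T^n\}$. This accounts for the constant $2$ in Theorem \ref{thm:vol}. Volume estimates for sets of bounded trigonometric polynomials go back to Kashin \cite{Ka}. For related bodies with many tensor factors, Szarek \cite{Sz} and Aubrun and Szarek \cite{AS} gave estimates that lose a factor growing with $n$. We need the sharp constant, and obtain it from the high peaks of a Gaussian polynomial.

\subsection{Preliminary results about $W_d$}\label{sec:prelim}

For $p\in V$ the function
\[
f_p(\theta)=e^{-id\cdot\theta/2}\,p(e^{i\theta_1},\dots,e^{i\theta_n})
\]
is real on $\R^n$. Put $\one=(1,\dots,1)$. We call the entire functions $s\mapsto f_p(\theta+s\one)$, for $\theta\in\R^n$, the \emph{slices} of $p$.

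\begin{prop}\label{prop:slice}
Let $p=1+z^d+w$ with $w\in V_0$. Then $p\in W_d$ if and only if every slice of $p$ has only real zeros. The set $W_d$ is compact.
\end{prop}

\begin{proof}
For $x\in\T^n$ the polynomial $\lambda\mapsto p(\lambda x)$ has degree $|d|$, constant term $1$ and unimodular leading coefficient. So it has no zero in $\Delta$ exactly when all its zeros are on $\T$, that is, when the corresponding slice has only real zeros. This proves necessity.

Conversely, suppose that $p$ has no zero on $r\T^n$ for any $r<1$. If $p$ vanished in $\Delta^n$, there would be a least $r_0\in(0,1)$ such that $r_0\overline\Delta{}^n$ contains a zero. For $r<r_0$ the maximum of $1/|p|$ on $r\overline\Delta{}^n$ is attained on $r\T^n$, and so stays bounded as $r\to r_0$. This is a contradiction.

Finally, the condition on the slices is closed, and it implies $|p|\le2^{|d|}$ on $\T^n$.
\end{proof}

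Let $K=\{p\in V:|p|\le1\text{ on }\T^n\}$.

\begin{prop}\label{prop:easy}
We have $2K\cap V_0\subset W_d$. Also $\rho(d)\le2$, with equality only when $n=1$.
\end{prop}

\begin{proof}
The slices of $1+z^d+w$ are $2\cos((d\cdot\theta+|d|s)/2)+f_w(\theta+s\one)$. If $|w|<2$ on $\T^n$, they change sign between consecutive extrema of the cosine, which accounts for all their zeros. The inclusion follows by taking closures.

Put $N=D-1$ and $m_j=\prod_{i<j}(d_i+1)$. The substitution $z_j=\lambda^{m_j}$ is an isometry of $V_0$ onto the corresponding space in one variable and degree $N$, and it maps $W_d$ into $W_N$. Hence $\rho(d)\le\rho(N)=2$ by \cite{PS}. On $W_d$ the coefficient of $z_1$ has modulus at most $d_1$. So for $n>1$ the image is a closed set that omits $(1+\lambda)^N$. As $W_N$ is a topological ball of full dimension, it is the closure of its interior, and the inequality is strict.
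\end{proof}

\subsection{The Set $W_{(N,1)}$}

For $d=(N,1)$ we can write $p=g(z_1)+z_2g^*(z_1)$, where $g(0)=1$ and $g^*(z)=z^N\overline{g(1/\bar z)}$. If $g$ has no zero in $\Delta$ then $|g^*|\le|g|$ there. So $p\in W_d$ exactly when $g$ has no zero in $\Delta$. Integrating over the roots of $g^*$, the set of such $g$ has the well known volume
\[
\frac1{N!}\int_{\Delta^N}\prod_{i<j}|a_i-a_j|^2=\frac{\pi^N}{N!},
\]
which is that of the unit ball of $\C^N$. Each coefficient of $g$ occurs twice in $p$, so $\rho(N,1)=\sqrt2$ for every $N$.

\section{The Topology of $W_d$}\label{sec:top}

\subsection{A Contracting Flow}

In this section $N=|d|$. For $t\in\R$ let $\Phi_t$ be the linear map of $V_0$ that multiplies $c_\alpha$ by $e^{-t|\alpha|(N-|\alpha|)}$. It commutes with $G_d$. Let $W'\subset W_d$ consist of the polynomials whose slices all have only simple real zeros. It contains $w=0$. It is open in $V_0$, because sign changes persist under perturbation and $\T^n$ is compact.

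\begin{lemma}\label{lem:flow}
If $t>0$ then $\Phi_t(W_d)\subset W'$.
\end{lemma}

\begin{proof}
On slices $\Phi_t$ acts as $e^{-tN^2/4}e^{-t\partial^2}$, where $\partial=d/ds$. Let $g$ be a real trigonometric polynomial with frequencies in $\{-N/2,1-N/2,\dots,N/2\}$ and with $N$ zeros in $[0,2\pi)$, counted with multiplicity. For real $a\ne0$, Rolle's theorem applied to $e^{s/a}g(s)$ shows that $g+ag'$ has the same properties. So $(1-t\partial^2/m)^mg$ has only real zeros, and by Hurwitz's theorem so does its limit $h=e^{-t\partial^2}g$.

Suppose that $h$ has a zero of order $m\ge2$ at $s_0$. For $0<\epsilon<t$ the function $e^{\epsilon\partial^2}h$ has only real zeros. As $\epsilon\to0$, the function $\epsilon^{-m/2}(e^{\epsilon\partial^2}h)(s_0+\sqrt\epsilon\,s)$ tends locally uniformly to a nonzero multiple of $e^{\partial^2}s^m$. This polynomial is even or odd, has nonnegative coefficients, and is not a monomial. It therefore has non-real zeros, contrary to Hurwitz's theorem.
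\end{proof}

Let $S$ be the unit sphere of $V_0$. It is connected, since $D\ge4$.

\begin{lemma}\label{lem:moser}
Let $a_0,a_1$ be positive continuous $G_d$-invariant functions on $S$ with equal integrals. Then some homeomorphism $\phi$ of $S$ commutes with $G_d$ and carries the measure $a_0\,dy$ to $a_1\,dy$.
\end{lemma}

\begin{proof}
Solve $\operatorname{div}\nabla\psi=a_0-a_1$ on $S$. By the standard estimates for Green's function, $\nabla\psi$ is bounded by a constant times $\max|a_0-a_1|$ and has modulus of continuity $O(r\log(1/r))$. By Osgood's criterion the system
\[
y'=\nabla\psi(y),\qquad b'=(1-b)a_0(y)+b\,a_1(y)
\]
has unique solutions, which therefore depend continuously on the data. While $0\le b\le1$, the derivative $b'$ is bounded below by a positive constant. Following solutions from $b=0$ to $b=1$ thus defines a homeomorphism $\phi$ of $S$, and $\phi$ commutes with $G_d$.

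Write $a_b=(1-b)a_0+ba_1$. For smooth densities $\phi$ is the time-one map of the field $\nabla\psi/a_b$. It carries $a_0\,dy$ to $a_1\,dy$ because $\partial_ba_b+\operatorname{div}\nabla\psi=0$, as in \cite{Mo}. In general, approximate $a_0,a_1$ uniformly by smooth functions with equal integrals. The resulting maps converge pointwise to $\phi$, so the conclusion passes to the limit.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:top}}

The map $(t,y)\mapsto\Phi_ty$ is a diffeomorphism from $\R\times S$ onto $V_0\setminus\{0\}$. In these coordinates Lebesgue measure is $e^{-qt}j(y)\,dt\,dy$, where $q>0$ is constant and $j$ is smooth, positive and $G_d$-invariant.

Since $W_d$ is a compact neighbourhood of $0$, Lemma \ref{lem:flow} gives a function $\tau_0:S\to\R$ such that $\Phi_ty\in W_d$ exactly when $t\ge\tau_0(y)$, and $\Phi_ty\in W'$ when $t>\tau_0(y)$. As $W_d$ is closed and $W'$ is open, $\tau_0$ is continuous. The ball of radius $\rho(d)$ is described in the same way by a continuous function $\tau_1$.

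The two volumes agree, so Lemma \ref{lem:moser} applies to $a_i=e^{-q\tau_i}j$. The map that fixes $0$ and sends
\[
\Phi_{\tau_0(y)+t}\,y\ \longmapsto\ \Phi_{\tau_1(\phi(y))+t}\,\phi(y)\qquad(t\ge0,\ y\in S)
\]
has all the required properties. \qed

The proof also shows that $\partial W_d$ is homeomorphic to $S$.

\section{The Geometry of $W_d$}\label{sec:geo}

We recover the variables $z_j$ from the tangent hyperplanes of $\partial W_d$.

\subsection{The Tangent Hyperplanes of $W_d$}

Since $|d|\ge3$,
\begin{equation}\label{eq:ratio}
\text{each $z_j$ is a ratio of two monomials of $\mathcal P$ other than $1$ and $z^d$.}
\end{equation}
In particular the exponents $\alpha\ne0,d$ span $\R^n$ affinely. Hence, for every $\theta$, the $n+1$ functionals $f_w(\theta)$, $\partial_jf_w(\theta)$ of $w\in V_0$ are linearly independent.

The set $\partial W_d$ is semialgebraic and is a topological sphere of dimension $D-3$. So the set $\Sigma$ of points near which it is a smooth hypersurface is nonempty, and has dimension $D-3$.

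\begin{lemma}\label{lem:tangent}
For each $p\in\Sigma$ there is a $\theta\in\R^n$ such that $f_p(\theta)=0$, $\nabla f_p(\theta)=0$, and the affine tangent hyperplane at $p$ is $\{q\in1+z^d+V_0:f_q(\theta)=0\}$.
\end{lemma}

\begin{proof}
Since $p\notin W'$, there is a $\theta$ with $f_p(\theta+s\one)=as^m+O(s^{m+1})$, where $a\ne0$ and $m\ge2$. Let $p_\epsilon=p+\epsilon w+o(\epsilon)$ be a curve in $W_d$, defined for $\epsilon$ of both signs. As $\epsilon\to0^\pm$,
\[
|\epsilon|^{-1}f_{p_\epsilon}(\theta+|\epsilon|^{1/m}s\one)\longrightarrow as^m\pm f_w(\theta).
\]
Both limits have only real zeros, so $f_w(\theta)=0$. Applied to curves in $\Sigma$, this identifies the tangent hyperplane. Applied to curves in the $T_d$-orbit of $p$, it gives $v\cdot\nabla f_p(\theta)=0$ whenever $v\cdot d=0$. The same holds for $v=\one$, so the gradient vanishes.
\end{proof}

Regard $\mathcal P$ as the space of sections of $\mathcal O(d)$ on $\mathcal X=(\mathbb P^1)^n$. Then $c_0$ and $c_d$ are the evaluations at $0=(0,\dots,0)$ and $\infty=(\infty,\dots,\infty)$.

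\begin{lemma}\label{lem:sep}
Let $x\in\mathcal X\setminus\{0,\infty\}$, and let $y$ differ from $x$ in every coordinate. Then some $p\in\mathcal P$ vanishes at $0$, $\infty$ and $y$, but not at $x$.
\end{lemma}

\begin{proof}
We take a product of $|d|$ linear forms not vanishing at $x$, of which $d_j$ are in the $j$th variable. Each factor can be chosen to vanish at $0$ or can be chosen to vanish at $\infty$, and both possibilities occur. Any factor can be chosen to vanish at $y$. As $|d|\ge3$, we can assign different factors to the three points.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:geo}}

Let $L=\{p\in\mathcal P:c_0=c_d\}$, the complex span of $1+z^d+V_0$. By Lemma \ref{lem:sep}, and because $1+z^d\in L$, evaluation defines a morphism $\pi:\mathcal X\to\mathbb P(L^*)$. It is finite because $\mathcal O(d)$ is ample, and it is birational onto its image by (\ref{eq:ratio}). Thus $\mathcal X$ is the normalization of $\pi(\mathcal X)$.

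The tangent hyperplanes at points of $\Sigma$ are points of $\mathbb P(L^*)$. By Lemma \ref{lem:tangent} their Zariski closure $\mathcal Y$ lies in $\pi(\mathcal X)$. Suppose that $\mathcal Y\ne\pi(\mathcal X)$. Then $\T^n\cap\pi^{-1}(\mathcal Y)$ has real dimension at most $n-1$. Every $p\in\Sigma$ has a singular zero in this set, and a singular zero at a given point imposes $n+1$ independent conditions. So $\dim\Sigma\le(n-1)+(D-2)-(n+1)=D-4$, which is false. Hence $\mathcal Y=\pi(\mathcal X)$.

Now let $A$ be an affine map carrying $W_d$ onto itself. It extends to a linear automorphism of $L$ whose transpose preserves $\mathcal Y$. The transpose therefore lifts to an automorphism $\gamma$ of the normalization $\mathcal X$. Then $\gamma^*\mathcal O(d)\cong\mathcal O(d)$, and $A$ is the restriction to $L$ of the pullback $\gamma^*:\mathcal P\to\mathcal P$, suitably scaled. Since $\gamma^*$ preserves $L$, the evaluation functionals satisfy a relation
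\[
a\operatorname{ev}_{\gamma(0)}+b\operatorname{ev}_{\gamma(\infty)}=\operatorname{ev}_0-\operatorname{ev}_\infty,\qquad ab\ne0.
\]
An automorphism of $\mathcal X$ permutes the coordinates and applies a M\"obius map to each. So $\gamma(0)$ and $\gamma(\infty)$ differ in every coordinate, and Lemma \ref{lem:sep} forces $\gamma$ to preserve $\{0,\infty\}$.

On $V$, conjugation of the coefficients is the map $p\mapsto z^dp(1/z)$, which interchanges $0$ and $\infty$. After composing with it if necessary, and with an element of $S_d$, we have $\gamma(z)_j=\zeta_jz_j$ for some $\zeta_j\in\C^*$. As $A$ preserves the condition $c_0=c_d=1$, we get $Ap=p\circ\gamma$ and $\zeta^d=1$. As $A$ preserves conjugate reciprocity, $|\zeta_j|=1$. Thus $A\in G_d$.

Since $\pi$ is birational, $A$ determines $\gamma$, which gives the stated structure of $G_d$. Finally, an isometry of a set with nonempty interior extends to an affine isometry of the ambient space. \qed

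\section{The Volume of $W_d$}\label{sec:vol}

The letters $c,C$ denote positive absolute constants, and all estimates are uniform in $d$. We write $\avg$ for the mean over $\theta\in[-\pi,\pi]^n$. For a set $A$ in an $m$-dimensional affine subspace of $V$ put
\[
\nu(A)=\Big(\frac D{2\pi e}\Big)^{m/2}\vol_m(A).
\]
This is multiplicative on orthogonal products. By Stirling's formula the unit balls of $V$ and $V_0$ have $\log\nu=O(\log D)$. Note that $D\ge2^n$.

We use the following standard facts. Here $A,B$ are symmetric convex bodies and $\xi,\xi'$ are independent centred Gaussian vectors.
\begin{itemize}
\item Royen's inequality \cite{Ro}: $\Prob(\xi\in A\cap B)\ge\Prob(\xi\in A)\Prob(\xi\in B)$.
\item Anderson's inequality \cite{An}: $\Prob(\xi+\xi'\in A)\le\Prob(\xi\in A)$.
\item Santal\'o's inequality \cite{Sch}: $\vol(A)\vol(A^\circ)$ is largest for a ball. In dimension $m$ this gives $\nu(A)\nu(A^\circ)\le(D/m)^m$.
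\item The Brunn--Minkowski inequality \cite{Sch}: $\vol(F-F)\ge2^m\vol(F)$ for compact $F\subset\R^m$, and among parallel sections of $A$ the central one is largest.
\end{itemize}

Let $e_\theta\in V$ have coefficients $e^{-i(\alpha-d/2)\cdot\theta}$, so that $\langle p,e_\theta\rangle=f_p(\theta)$. By Parseval's formula $p=\avg f_p(\theta)e_\theta$. The polar of $K$ is
\[
\Omega=\conv\{\pm e_\theta:\theta\in\R^n\},
\]
and we write $\|\cdot\|_\Omega$ for the norm with unit ball $\Omega$. Since $K$ lies in the Euclidean unit ball, $\|p\|_\Omega\le\|p\|$.

\subsection{Gaussian Conjugate Reciprocal Polynomials}

Let $\xi$ be the centred Gaussian vector in $V$ with covariance $I/D$. Put
\[
\sigma_j^2=\frac{d_j(d_j+2)}{12},\qquad \ell_j=\frac{2\pi\sigma_j}{d_j+1}\in\Big[\frac\pi2,\frac\pi{\sqrt3}\Big],\qquad \ell=\prod_j\ell_j.
\]
In the coordinates $t_j=\sigma_j\theta_j$, the field $X(t)=f_\xi(\theta)$ is stationary, with covariance
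\[
k(t)=D^{-1}\langle e_\theta,e_0\rangle=\E\cos(t\cdot\eta)=\prod_jk_j(t_j),\qquad
k_j(t_j)=\frac{\sin((d_j+1)\theta_j/2)}{(d_j+1)\sin(\theta_j/2)}.
\]
Here $\eta_j=(\alpha_j-d_j/2)/\sigma_j$, with $\alpha$ uniformly distributed on the exponents. The $\eta_j$ are independent and symmetric, with variance $1$ and $|\eta_j|\le\sqrt3$. Hence
\begin{equation}\label{eq:fourth}
\E(v\cdot\eta)^4\le3|v|^4\qquad(v\in\R^n).
\end{equation}
For each $t$ the vector $J(t)=(X(t),\nabla X(t))$ is standard Gaussian in $\R^{n+1}$.

Let $U^2$ be the right side of (\ref{eq:main}) without the term $o(n)$. Its $j$th summand is $\log(\ell_j^2/2\pi)$. Fix $\varepsilon\in(0,1)$. From now on $n$ is large in terms of $\varepsilon$, unless we say otherwise. Put $u_\pm=(U^2\pm\varepsilon n)^{1/2}$ and
\[
H(u)=\ell\,(u/\sqrt{2\pi})^ne^{-u^2/2}.
\]
Since $\log u_\pm^2=\log n+\log\log n+o(1)$,
\begin{equation}\label{eq:H}
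H(u_\pm)=e^{\mp\varepsilon n/2+o(n)}.
\end{equation}

\begin{lemma}\label{lem:K}
We have $\Prob(\xi\in u_+K)\ge e^{-D/n}$. Also, for every $n\ge1$ there is a number $u(n)$, independent of $d$, with $\Prob(\xi\in u(n)K)\ge2^{-D}$.
\end{lemma}

\begin{proof}
Let $Q_0=\prod[0,\ell_j]$. A period of $|X|$ is covered by $D$ translates of $Q_0$, so Royen's inequality gives
\[
\Prob(\xi\in uK)\ge\Prob\big(\max\nolimits_{Q_0}|X|\le u\big)^D.
\]
If $\max_{Q_0}X>u$, then the restriction of $X$ to some relatively open face of $Q_0$ has a critical point above the level $u$. Consider a face whose set of free coordinates is $I$, and let $\mathcal H_I$ be the Hessian in these coordinates. The gradient at a point is independent of the value and the Hessian there. By the Kac--Rice formula \cite[Chapter 6]{AW}, the expected number of such critical points is at most
\[
\prod_{j\in I}\frac{\ell_j}{\sqrt{2\pi}}\cdot\E\big[|\det\mathcal H_I|\,;\,X>u\big].
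\]
The matrix $\mathcal H_I+X\cdot\mathrm{Id}$ is centred and independent of $X$. In each of its rows the entries are independent, with variance at most $2$. So the length of a row has $L^n$ norm at most $C\sqrt n$. By the inequalities of Hadamard and H\"older, $\E[\,|\det\mathcal H_I|\mid X=x]\le(|x|+C\sqrt n)^{|I|}$.

There are $2^{n-|I|}$ faces for each $I$. Summing over them, and treating $-X$ in the same way,
\[
\Prob\big(\max\nolimits_{Q_0}|X|>u\big)\le\int_u^\infty\prod_j\Big(2+\frac{\ell_j(x+C\sqrt n)}{\sqrt{2\pi}}\Big)e^{-x^2/2}\,dx.
\]
For $u=u_+$ we have $\sqrt n/u\to0$, so the right side is $H(u_+)e^{o(n)}\le e^{-\varepsilon n/3}$. For fixed $n$ it tends to $0$ as $u\to\infty$, uniformly in $d$. Both claims follow.
\end{proof}

The matching estimate for $\Omega$ needs bounds on correlations. Let $Q=\prod[-\pi\sigma_j,\pi\sigma_j]$ and $d\mu=dt/\ell$, so that $\int_Q d\mu$ is $D$ times $\avg$. Let $\kappa(t)$ be the operator norm of the cross-covariance matrix of $J(0)$ and $J(t)$. Clearly $|k|\le\kappa$.

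\begin{lemma}\label{lem:kernel}
On $Q$ we have $|k(t)|\le(1+|t|^2/4)^{-1/2}$. For $m\ge2$,
\[
\int_Q\kappa^m\,d\mu\le9(n+1)^{m+2}\,b_m^{\,n-2},
\]
where one may take $b_m=\min(1,C/\sqrt m)$, and also $b_4=3/4$.
\end{lemma}

\begin{proof}
If $|s|\le\ell_j$ then $|s\eta_j|\le\pi$, so $0\le k_j(s)\le1-2s^2/\pi^2$. If $\ell_j\le|s|\le\pi\sigma_j$ then $|k_j(s)|\le\ell_j/(2|s|)$. In both cases $|k_j(s)|\le(1+s^2/4)^{-1/2}$, which gives the first claim.

With integrals taken over $|s|\le\pi\sigma_j$, it also gives $\ell_j^{-1}\int|k_j|^m\le C/\sqrt m$. By Parseval's formula,
\[
\frac1{\ell_j}\int k_j^2=1,\qquad\frac1{\ell_j}\int k_j^4=\frac23+\frac1{3(d_j+1)^2}\le\frac34,\qquad\frac1{\ell_j}\int|k_j^{(i)}|^2=\E\eta_j^{2i}\le3
\]
for $i=1,2$. Moreover $|k_j^{(i)}|\le1$ for $i\le2$. Each entry of the cross-covariance matrix is, up to sign, the product $\prod k_j$ with at most two derivatives applied. Finally, $\kappa$ is at most $n+1$ times the largest modulus of the $(n+1)^2$ entries.
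\end{proof}

\begin{lemma}\label{lem:Omega}
We have $\E\|\xi\|_\Omega\le(1+1/n)/u_-$.
\end{lemma}

\begin{proof}
We rebuild $\xi$ from the points where $|X|$ is high and $\nabla X$ is small. Write $u=u_-$ and $\beta=\varepsilon/8$, and let $B\subset\R^n$ be the ball of radius $\beta\sqrt n$ about $0$. Put $p_1=\Prob(u\le|X(0)|\le u+1)$ and $p_2=\Prob(\nabla X(0)\in B)$. Then
\begin{equation}\label{eq:p}
p_1\ge\frac cu\,e^{-u^2/2},\qquad p_2\ge(2\pi)^{-n/2}e^{-\beta^2n/2}\vol(B)\ge C_\beta^{-n},
\end{equation}
where $C_\beta$ denotes a constant depending only on $\beta$. For $(y_0,y')\in\R\times\R^n$ define
\[
\chi(y_0,y')=\frac{\operatorname{sign}y_0}{p_1p_2}\quad\text{if $u\le|y_0|\le u+1$ and $y'\in B$},
\]
and $\chi=0$ otherwise. Under the standard Gaussian measure $\E|\chi|=1$ and $a:=\E(y_0\chi)\ge u$. As $\chi$ is odd in $y_0$ and even in $y'$, the Hermite expansion of $\tilde\chi=\chi-ay_0$ contains only degrees $m\ge3$. We have
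\[
a\xi=\avg\chi(J(t))e_\theta-Z,\qquad Z=\avg\tilde\chi(J(t))e_\theta.
\]
Hence $u\,\E\|\xi\|_\Omega\le1+\E\|Z\|$, and it suffices to show that $\E\|Z\|^2$ is exponentially small in $n$.

Put $R(t)=\E\,\tilde\chi(J(0))\tilde\chi(J(t))$. The product $kR$ is periodic, so by stationarity
\[
\E\|Z\|^2=\int_QkR\,d\mu.
\]
Since $R=\E\,\chi(J(0))\chi(J(t))-a^2k$, we have
\[
kR\le M(t):=\E|\chi(J(0))\chi(J(t))|.
\]
If $|X(0)|$ and $|X(t)|$ are both at least $u$, then one of $|X(0)\pm X(t)|$ is at least $2u$. This has probability at most $4e^{-u^2/(1+|k|)}$. So (\ref{eq:p}) gives
\begin{equation}\label{eq:M}
M(t)\le C_\beta^n\exp\Big(\frac{u^2|k|}{1+|k|}\Big).
\end{equation}
We split $Q$ into four regions, using a constant $\tau$ chosen below.

\smallskip
\emph{Region 1: $\kappa\le u^{-2}$.} Let $a_m$ be the $L^2$ norm of the Hermite component of $\chi$ of degree $m$. The cross-covariance acts on this component through its $m$th tensor power, so $|R|\le\sum_{m\ge3}a_m^2\kappa^m$.

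Put $s=u^{-2}$. By Mehler's formula, $\sum a_m^2s^m$ is the Gaussian integral of $\chi(x)\chi(y)$ against a positive kernel bounded by
\[
(1-s^2)^{-(n+1)/2}\exp\big(s|x||y|/(1-s^2)\big).
\]
On the support of $\chi$ we have $|x|^2\le2u^2$, so $\sum a_m^2s^m\le C$. Therefore $|R|\le C(u^2\kappa)^3$. By Lemma \ref{lem:kernel} the region contributes at most $Cu^6\int\kappa^4d\mu\le n^{C}(3/4)^n$.

\smallskip
\emph{Region 2: $\kappa>u^{-2}$ and $|k|\le1/2$.} Apply Lemma \ref{lem:kernel} with $m=\lceil n/\log n\rceil$. The region has $\mu$-measure at most $u^{2m}\int\kappa^md\mu\le n^{-n/2+o(n)}$. By (\ref{eq:M}), $M\le n^{n/3+o(n)}$ there. The contribution is at most $n^{-n/6+o(n)}$.

\smallskip
\emph{Region 3: $|k|>1/2$ and $|t|>\tau\sqrt n/u$.} By Lemma \ref{lem:kernel}, $|t|^2<12$ and $|k|/(1+|k|)\le1/2-c|t|^2$. The contribution is at most
\[
\frac{C_\beta^ne^{u^2/2}}{\ell}\,e^{-c\tau^2n/2}\int_{\R^n}e^{-cu^2|t|^2/2}\,dt\le\frac{(CC_\beta)^ne^{-c\tau^2n/2}}{H(u)}.
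\]
Since $H(u)\ge1$, we can fix $\tau=\tau(\beta)$ so that this is at most $e^{-n}$.

\smallskip
\emph{Region 4: $|k|>1/2$ and $|t|\le\tau\sqrt n/u$.} Here $|t|^2\le C\tau^2/\log n$. Write
\[
\nabla X(t)-\nabla X(0)=X(0)\nabla k(t)+Y,
\]
where $Y$ is centred Gaussian and independent of $X(0)$. For a unit vector $v$, (\ref{eq:fourth}) gives $\E(v\cdot Y)^2\le\E(v\cdot\eta)^2(t\cdot\eta)^2\le3|t|^2$. Hence
\[
\Prob(|Y|>\beta^2\sqrt n/2)\le e^{-c_\beta n\log n}
\]
for some $c_\beta>0$. Also $|\nabla k(t)+t|\le|t|^3/2$, by (\ref{eq:fourth}) and H\"older's inequality. So when $u\le|X(0)|\le u+1$, the vector $X(0)\nabla k(t)$ differs from $-ut\operatorname{sign}X(0)$ by $O(|t|+u|t|^3)=o(\sqrt n)$.

Suppose that $\chi(J(0))\chi(J(t))\ne0$ and $|Y|\le\beta^2\sqrt n/2$. Then $\nabla X(0)-ut\operatorname{sign}X(0)$ lies in $(1+\beta)B$. By symmetry it follows that
\[
M(t)\le\frac1{p_1p_2^2}\Big(\Prob\big(\nabla X(0)\in B,\ \nabla X(0)-ut\in(1+\beta)B\big)+e^{-c_\beta n\log n}\Big).
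\]
The integral of this probability over $t\in\R^n$ is $p_2(1+\beta)^nu^{-n}\vol(B)$. By (\ref{eq:p}) and (\ref{eq:H}), the first term contributes at most
\[
\frac{Cu\,(1+\beta)^ne^{\beta^2n/2}}{H(u)}\le e^{-\varepsilon n/4+o(n)}.
\]
The region has volume at most $(C\tau/u)^n$, so the second term contributes at most $C_\beta^ne^{-c_\beta n\log n}/H(u)$. All four contributions are exponentially small.
\end{proof}

\subsection{Middle and Outer Coefficients}

We now bound $W_d$ from above in terms of $\Omega$. Put $\delta=n^{-1/3}$ and $\omega(\alpha)=\sum\alpha_j/d_j$. Let $V_1\subset V_0$ be the space of polynomials supported on the \emph{middle} exponents, those with $|\omega(\alpha)-n/2|\le\delta n/2$. Its orthogonal complement $V_2$ in $V_0$ has complex coordinates $c_\alpha$, indexed by
\[
\Lambda=\{\alpha\ne0:\ 0\le\alpha\le d,\ \omega(\alpha)<(1-\delta)n/2\}.
\]
Let $P_i$ be the orthogonal projection onto $V_i$, and let $D_i=\dim_\R V_i$. For uniform $\alpha$ the variance of $\omega(\alpha)$ is at most $n/4$. So Chebyshev's inequality gives $D_2=2|\Lambda|\le D/(\delta^2n)=\delta D$.

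\begin{lemma}\label{lem:outer}
Both $\nu(P_2\Omega)$ and $\nu(P_2W_d)$ are at most $e^{C\delta D\log n}$.
\end{lemma}

\begin{proof}
Multiplication of the coordinates by $i$ is an orthogonal map of $V_2$. Put $K_2=K\cap V_2$ and $\Gamma=\conv(P_2\Omega\cup iP_2\Omega)$. The polar of $\Gamma$ in $V_2$ is $\Gamma^\circ=K_2\cap iK_2$. By Lemma \ref{lem:K} and the inequalities of Anderson and Royen, $\Prob(P_2\xi\in u_+\Gamma^\circ)\ge e^{-2D/n}$. The density of $P_2\xi$ is at most $(D/2\pi)^{D_2/2}$, so $\nu(\Gamma^\circ)\ge(\sqrt e\,u_+)^{-D_2}e^{-2D/n}$. Santal\'o's inequality now gives
\[
\nu(P_2\Omega)\le\nu(2\Gamma)\le e^{C\delta D\log n}.
\]

For $p\in W_d$ write $\log p=\sum_{\alpha\ne0}b_\alpha z^\alpha$ on $\Delta^n$. Each $b_\alpha-c_\alpha$ is a polynomial in the $c_{\alpha'}$ with $\alpha'\le\alpha$ and $\alpha'\ne\alpha$. So $(c_\alpha)_{\alpha\in\Lambda}\mapsto(b_\alpha)_{\alpha\in\Lambda}$ is a volume-preserving bijection of $V_2$.

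Factoring $p$ in the variable $z_j$ shows that $\operatorname{Re}(z_j\partial_jp/p)<d_j/2$ on $\Delta^n$. Hence the function
\[
1-\frac2n\sum_j\frac{z_j\partial_jp}{d_jp}=1-\frac2n\sum_{\alpha\ne0}\omega(\alpha)b_\alpha z^\alpha
\]
has positive real part. Take the Fourier coefficients of this real part on $r\T^n$ and let $r\to1$. We find that $(-\omega(\alpha)b_\alpha/n)_{\alpha\in\Lambda}$ lies in the convex hull of the vectors $(e^{-i\alpha\cdot\theta})_{\alpha\in\Lambda}=e^{-id\cdot\theta/2}P_2e_\theta$. These vectors lie in $2\Gamma$, so
\[
\nu(P_2W_d)\le\nu(2\Gamma)\prod_{\alpha\in\Lambda}\big(n/\omega(\alpha)\big)^2.
\]
If $\alpha\ne0$ and $\omega(\alpha)\le s$, then $1\le\alpha_j\le sd_j$ for some $j$. There are at most $nsD$ such $\alpha$. Therefore
\[
\sum_{\alpha\in\Lambda}\log\frac n{\omega(\alpha)}\le3|\Lambda|\log n+\int_0^{1/n^2}nsD\,\frac{ds}s\le C\delta D\log n.\qedhere
\]
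\end{proof}

The next lemma shows that, once the outer coefficients are fixed, the middle ones can vary only a little. It is the source of the constant $2$ in the upper bound.

\begin{lemma}\label{lem:fibre}
Let $F$ be a nonempty fibre of $P_2:W_d\to V_2$, and put $\Psi(z)=\max_{p,q\in F}|p(z)-q(z)|$. Then
\[
\avg\log\Psi(e^{i\theta})\le\log4+C\delta\log n.
\]
\end{lemma}

\begin{proof}
Put $v_j=\prod_{i\ne j}d_i$, $N=n\prod d_i$ and $m=(1-\delta)N/2$. Fix $x\in\T^n$, and substitute $z_j=x_j\lambda^{v_j}$. Then $F$ becomes a family of polynomials $g(\lambda)$ of degree $N$, with $g(0)=1$, with leading coefficient $x^d$, and with all zeros on $\T$. The difference of any two vanishes at $0$ to order at least $m$. Let $\Psi_x(\lambda)$ be the result of the same substitution in $\Psi$, and let $I(r)$ be the mean of $\log\Psi_x$ on $|\lambda|=r$. It suffices to bound $I(1)$, and then to average over $x$. We may assume that $\Psi_x\not\equiv0$. Define $r$ by $r^m=\delta$.

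For each $g$ in the family, $G_g=1-2\lambda g'/(Ng)$ has positive real part on $\Delta$, and $G_g(0)=1$. Fix a member $g_0$ and a point $\lambda_0$ with $|\lambda_0|\le r$, and put $a=G_{g_0}(\lambda_0)$. The functions $B_g=(G_g-a)/(G_g+\bar a)$ map $\Delta$ into $\Delta$. By Schwarz's lemma, $|B_g-B_h|\le2|\lambda|^m$ for any two members $g,h$. In particular $|B_g(\lambda_0)|\le2\delta$. So at $\lambda_0$,
\[
|G_g-G_h|=\frac{2\operatorname{Re}a\;|B_g-B_h|}{|1-B_g|\,|1-B_h|}\le\frac{4|\lambda_0|^m\operatorname{Re}G_{g_0}}{(1-2\delta)^2}.
\]
Integrating along a radius gives
\[
|\log g-\log h|(re^{is})\le A(s):=\frac{2N}{(1-2\delta)^2}\int_0^ry^{m-1}\operatorname{Re}G_{g_0}(ye^{is})\,dy.
\]
By the mean value property, the mean of $A$ is
\[
\bar A=\frac{4\delta}{(1-\delta)(1-2\delta)^2}.
\]
On $|\lambda|=r$ we thus have $|g|,|h|\le e^A|g_0|$, and so $\Psi_x\le Ae^A|g_0|$. The mean of $\log|g_0|$ on this circle is $0$. By concavity of the logarithm, $I(r)\le\log\bar A+\bar A$.

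Every member satisfies $g(\lambda)=x^d\lambda^N\overline{g(1/\bar\lambda)}$, so $I(1/r)=I(r)-N\log r$. As $\log\Psi_x$ is subharmonic, its circular means are convex in the logarithm of the radius. Hence
\[
I(1)\le I(r)-\frac N2\log r\le\log\bar A+\bar A+\frac{\log(1/\delta)}{1-\delta}\le\log4+C\delta\log n.\qedhere
\]
\end{proof}

It remains to replace the weight $\Psi$ by its geometric mean. The next lemma rests on a log-convexity property of volumes of polar bodies, which is essentially Saroglou's dual logarithmic Brunn--Minkowski inequality \cite{Sa}. We include the proof.

\begin{lemma}\label{lem:weight}
Let $\Psi$ be positive and continuous on $\T^n$, and let $K_\Psi=\{p\in V_1:|p|\le\Psi\text{ on }\T^n\}$. Then
\[
\nu(K_\Psi)\,\nu(P_1\Omega)\le e^{D-D_1}\exp\big(D_1\avg\log\Psi(e^{i\theta})\big).
\]
\end{lemma}

\begin{proof}
The polar $K_\Psi^\circ$ in $V_1$ contains the points $\pm P_1e_\theta/\Psi(e^{i\theta})$. Let $\Pi$ be a symmetric polytope of full dimension whose vertices have the form $\pm P_1e_\theta$. Triangulate its boundary without new vertices. This divides $\Pi$ into simplices $T$, each with the vertex $0$ and $D_1$ further vertices $\pm P_1e_{\theta(T,j)}$.

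For $y\in\R^n$ there is an orthogonal map of $V_1$ that takes every $P_1e_\theta$ to $P_1e_{\theta+y}$. Apply it, and divide each nonzero vertex by the corresponding value of $\Psi$. The new simplices lie in $K_\Psi^\circ$, and in cones with disjoint interiors. So
\[
\nu(K_\Psi^\circ)\ge\sum_T\nu(T)\prod_{j=1}^{D_1}\Psi\big(e^{i(\theta(T,j)+y)}\big)^{-1}.
\]
Averaging over $y$ and using Jensen's inequality, $\nu(K_\Psi^\circ)\ge\nu(\Pi)\exp(-D_1\avg\log\Psi)$. Now let $\Pi$ tend to $P_1\Omega$, and apply Santal\'o's inequality together with $(D/D_1)^{D_1}\le e^{D-D_1}$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:vol}}

We begin with the lower bound. By the usual chi-square estimate,
\[
\Prob(\|\xi\|^2<1-3/\sqrt n)\le e^{-9D/(4n)}\le\tfrac12e^{-D/n}.
\]
Off this event the density of $\xi$ is at most $(D/2\pi e)^{D/2}e^{3D/(2\sqrt n)}$. So Lemma \ref{lem:K} gives $\nu(u_+K)\ge e^{-CD/\sqrt n}$. The projection of $K$ to the plane $V_0^\perp$ lies in the unit disc, whence $\nu(K)\le D\,\nu(K\cap V_0)$. By Proposition \ref{prop:easy},
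\begin{equation}\label{eq:lower}
\nu(W_d)\ge(2/u_+)^De^{-CD/\sqrt n}.
\end{equation}

For the upper bound, integration in polar coordinates and Jensen's inequality show that the volume of $\Omega$ is at least that of a ball of radius $\E\|\xi\|/\E\|\xi\|_\Omega$. Since $\E\|\xi\|\ge1-1/D$, Lemma \ref{lem:Omega} gives $\nu(\Omega)\ge u_-^De^{-CD/n}$. The projection of $\Omega$ to $V_0^\perp$ lies in a disc of radius $\sqrt2$, so $\nu(\Omega)\le D\,\nu(P_1\Omega)\nu(P_2\Omega)$. By Lemma \ref{lem:outer},
\[
\nu(P_1\Omega)\ge u_-^De^{-C\delta D\log n}.
\]
Let $F$ and $\Psi$ be as in Lemma \ref{lem:fibre}. Then $F-F\subset K_{\Psi+s}$ for every $s>0$. Apply Lemma \ref{lem:weight}, let $s\to0$, and use Lemma \ref{lem:fibre}. With the Brunn--Minkowski inequality this gives
\[
\nu(F)\le2^{-D_1}\nu(F-F)\le\frac{2^{D_1}e^{C\delta D\log n}}{\nu(P_1\Omega)}.
\]
Integrating over $P_2W_d$ and using Lemma \ref{lem:outer} again,
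\begin{equation}\label{eq:upper}
\nu(W_d)\le(2/u_-)^De^{C\delta D\log n}.
\end{equation}

Now $\log\nu(W_d)=(D-2)\log\rho(d)+O(\log D)$ and $D\ge2^n$. So (\ref{eq:lower}) and (\ref{eq:upper}) give
\[
u_-^2(1-C\delta\log n)\le\frac4{\rho(d)^2}\le u_+^2(1+C\delta\log n).
\]
We have $u_\pm^2\,\delta\log n=O(n^{2/3}\log^2n)=o(n)$, and $\varepsilon$ was arbitrary. This proves (\ref{eq:main}).

It follows that (\ref{eq:all}) holds for all $n$ beyond some absolute constant. For each remaining $n$, Proposition \ref{prop:easy} gives $\rho(d)\le2$. The second part of Lemma \ref{lem:K} and Anderson's inequality give $\Prob(P_0\xi\in u(n)K)\ge2^{-D}$, and so
\[
\nu(W_d)\ge\nu(K\cap V_0)\ge2^{-D}\big(\sqrt e\,u(n)\big)^{-(D-2)}.
\]
As $D\ge4$, this bounds $\rho(d)$ below by a positive number depending only on $n$. Thus (\ref{eq:all}) holds for all $n$. \qed

\end{document}
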